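# A short proof of the Baumstark–Jahnke error bound for high-frequency waves in dispersive media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumstark and Jahnke proved that an envelope system containing the first and third harmonics approximates high-frequency solutions of cubic symmetric hyperbolic systems with error $O(\varepsilon^2)$ for times of order $1/\varepsilon$. We give a short proof under fewer hypotheses. Comparing the envelopes with their time translates shows that the third harmonic is small. One corrector, obtained from a matrix equation with constant coefficients, then removes the only large term of the residual. The proof uses no frequency-dependent diagonalization, spectral projections or oscillatory integrals.

## 1. The result

### Setting

Let $A_1,\dots,A_d$ be real symmetric $n\times n$ matrices, and write $A(\beta)=\sum_\ell\beta_\ell A_\ell$ and $A(\partial)=\sum_\ell A_\ell\partial_\ell$. Let $E$ be real and skew-symmetric. Let $T:(\mathbb R^n)^3\to\mathbb R^n$ be trilinear, extend it trilinearly to $\mathbb C^n$, and write $T(u)=T(u,u,u)$. Fix $\kappa\in\mathbb R^d$ and $\omega\in\mathbb R$. For $0<\varepsilon\le1$ and $p:\mathbb R^d\to\mathbb C^n$, consider

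$$
\partial_tu+A(\partial)u+\frac1\varepsilon Eu=\varepsilon T(u),\qquad u(0,x)=p(x)e^{i\kappa\cdot x/\varepsilon}+\text{c.c.}\tag{1}
$$

Here c.c. denotes the complex conjugate of the preceding term. For $j\in\mathbb Z$ put

$$
e_j=e^{ij(\kappa\cdot x-\omega t)/\varepsilon},\qquad L_j=j\big(A(\kappa)-\omega\big)-iE,\qquad D_j=\partial_t+A(\partial)+\frac i\varepsilon L_j .
$$

The matrices $L_j$ are constant and Hermitian. The left side of (1) is $D_0u$, and $D_0(e_jw)=e_jD_jw$.

The approximation introduced in [1] is

$$
\tilde u=(e_1u_1+e_3u_3)+\text{c.c.},
$$

where the envelopes $U=(u_1,u_3)$ solve

$$
D_ju_j=\varepsilon F_j\quad(j=1,3),\qquad u_1(0)=p,\quad u_3(0)=0.\tag{2}
$$

Here $u_{-j}=\overline{u_j}$, and for every odd $j$,

$$
F_j=\sum_{\substack{j_1+j_2+j_3=j\\ j_1,j_2,j_3\in\{\pm1,\pm3\}}}T(u_{j_1},u_{j_2},u_{j_3}).
$$

For an integer $s\ge0$, the Wiener space $W^s$ consists of the functions $f(x)=\int e^{ik\cdot x}\hat f(k)\,dk$ with

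$$
\|f\|_s=\int(1+|k|)^s|\hat f(k)|\,dk<\infty .
$$

These norms are equivalent to those of [1], and $\|f\|_{L^\infty}\le\|f\|_0$. We set $\|U\|_s=\|u_1\|_s+\|u_3\|_s$. By a solution we mean a mild solution that is continuous in time with values in $W^0$.

**Theorem 1.** *Suppose that $L_3$ is invertible and that $L_3$ and $L_5$ have no common eigenvalue. Let $p$, which may depend on $\varepsilon$, satisfy*

$$
\|p\|_2\le K,\qquad \|L_1p\|_1\le K\varepsilon.\tag{3}
$$

*(a) There are $t_*,R>0$, independent of $\varepsilon\in(0,1]$, such that (1) and (2) have unique solutions on $I=[0,t_*/\varepsilon]$ and*

$$
\|u(t)\|_0\le R,\qquad\|U(t)\|_0\le R\qquad(t\in I).\tag{4}
$$

*(b) For any $t_*$ and $R$ such that the solutions exist on $I$ and satisfy (4),*

$$
\sup_{t\in I}\|u(t)-\tilde u(t)\|_{L^\infty}\le\sup_{t\in I}\|u(t)-\tilde u(t)\|_0\le C\varepsilon^2 .
$$

*The constant $C$ depends only on $K,R,t_*$ and the coefficients $A_\ell,E,T,\kappa,\omega$.*

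### Previous results

Colin and Lannes [4] proved an $O(\varepsilon)$ bound for the slowly varying envelope approximation, which keeps only the first harmonic, and for the nonlinear Schrödinger approximation.

The estimate in Theorem 1 is the main theorem of Baumstark and Jahnke [1]. They assume $p\in W^2$, $L_1p=0$, and the two spectral conditions above. They also assume that:

- $L_5$ is invertible;
- $\ker L_1$ is one-dimensional;
- $A(\beta)-iE$ has globally Lipschitz eigenvalues and a smooth eigendecomposition for $\beta\ne0$.

They work on an interval on which (4) holds, so Theorem 1 contains their theorem with the same regularity, norms and time interval. They remark that the kernel condition can be dropped and that data polarized up to $O(\varepsilon)$ can be allowed.

Their proof diagonalizes the linear part at each frequency, passes to transformed variables, and splits $u_1$ with a frequency-dependent projection. Two propositions establish a priori bounds in an $\varepsilon$-weighted norm. A seven-step argument then estimates the error through trilinear oscillatory integrals.

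In [2] the same authors improved the rates to $O(\varepsilon^2)$ for the slowly varying envelope approximation and $O(\varepsilon^3)$ for $\tilde u$. Those proofs again rest on transformed variables and a priori bounds for projected parts of the envelopes. Related work treats other approximations: modulated Fourier expansions of polarized solutions [3], a modified envelope equation [5], and higher-order Schrödinger approximations [9]. I know of no earlier proof of the theorem that is simpler than the one in [1].

### What is new

The contribution is the proof, which differs from that of [1] in two places.

1. The two a priori propositions are replaced by one application of the basic stability estimate to $U(t+h)$ and $U(t)$. This is Step 1 in Section 3.
2. The oscillatory integrals are replaced by one application of the product rule. This is Lemma 3.

The three additional hypotheses listed above are never needed. Sections 2 and 3 contain the whole proof, including local existence, and use no result of the cited papers. Section 4 is a supplement. It obtains the two rates of [2] from the same tools and shows that the non-resonance condition cannot be deleted from Theorem 1.

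The underlying ideas are classical. Step 1 is an instance of the bounded derivative principle for well-prepared data, due to Kreiss [8]; see also Klainerman and Majda [7]. Correcting an ansatz and then applying Gronwall's inequality is the method of [4, 6]. The matrix equation in Lemma 3 is Sylvester's equation, and it plays the role of the homological equation in normal form arguments such as [10]. The critical interaction and its non-resonance condition were identified in [1].

## 2. Two lemmas

We write $f=O_s(\delta)$ if $\sup_{t\in I}\|f(t)\|_s\le C\delta$, with $C$ as in Theorem 1.

The weight $m(k)=(1+|k|)^s$ satisfies $m(k+k')\le m(k)m(k')$ and $m(k+k')\le2^s(m(k)+m(k'))$. Hence

$$
\|fg\|_s\le\|f\|_s\|g\|_s,\qquad\|fg\|_s\le2^s\big(\|f\|_s\|g\|_0+\|f\|_0\|g\|_s\big).
$$

Also $\|\bar f\|_s=\|f\|_s$, $\|\partial_\ell f\|_s\le\|f\|_{s+1}$ and $\|e_jf\|_0=\|f\|_0$.

Both (1) and (2) are autonomous equations of the form

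$$
\partial_tV+\mathcal AV=\varepsilon N(V).\tag{5}
$$

The symbol of $\mathcal A$ consists of the skew-Hermitian blocks $i(A(k)+L_j/\varepsilon)$. Therefore $S(t)=e^{-t\mathcal A}$ is a strongly continuous group of isometries on every $W^s$. The map $N$ is a homogeneous cubic polynomial in $V$ and $\bar V$, so

$$
\|N(V)-N(Z)\|_s\le C\big(\|V\|_s+\|Z\|_s\big)^2\|V-Z\|_s,\qquad\|N(V)\|_s\le C\|V\|_0^2\|V\|_s,\tag{6}
$$

with $C$ depending only on $T$ and $s$. The first lemma is the standard Cauchy theory for (5).

**Lemma 2.**

*(i) Existence. There is $c=c(T,s)>0$ such that, if $\|V(0)\|_s\le\rho$, then (5) has a unique solution in $C([0,c/(\rho^2\varepsilon)];W^s)$. Its norm is at most $2\rho$.*

*(ii) Regularity. Let $s\ge1$. If $V=O_0(1)$ is a solution on $I$ and $\|V(0)\|_s\le C$, then $V=O_s(1)$ and $V\in C(I;W^s)\cap C^1(I;W^{s-1})$.*

*(iii) Stability. Let $V,Z,r\in C(I;W^s)$ with $V,Z=O_s(1)$. Suppose that $V$ solves (5) and that $Z$ solves (5) with $r$ added to the right side. Then*

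$$
\|V(t)-Z(t)\|_s\le C\Big(\|V(0)-Z(0)\|_s+\int_0^t\|r(\tau)\|_s\,d\tau\Big).
$$

*The same constant works on shorter intervals.*

*Proof.* A mild solution is a solution of

$$
V(t)=S(t)\Big(V(0)+\varepsilon\int_0^tS(-\tau)N(V(\tau))\,d\tau\Big).\tag{7}
$$

For (iii), subtract the formulas for $V$ and $Z$. By (6),

$$
\|V(t)-Z(t)\|_s\le\|V(0)-Z(0)\|_s+\int_0^t\|r\|_s\,d\tau+C\varepsilon\int_0^t\|V-Z\|_s\,d\tau .
$$

Gronwall's inequality gives the claim, since $\varepsilon t\le t_*$. It also gives uniqueness.

For (i), if $c$ is small, (6) shows that the right side of (7) is a contraction of the closed ball of radius $2\rho$ in the stated space.

For (ii), the second bound in (6) and Gronwall's inequality give $\|V(t)\|_s\le e^{Ct_*}\|V(0)\|_s$ as long as the $W^s$ solution exists in $I$. By (i), it therefore exists on all of $I$. The bracket in (7) belongs to $C^1(I;W^s)$, and $\mathcal A:W^s\to W^{s-1}$ is bounded. Hence $V\in C^1(I;W^{s-1})$. ∎

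The second lemma constructs the corrector. In it, $M$ and $X$ are $n\times n$ matrix functions, $w$ is a vector function, and all three belong to $C(I;W^{s+1})\cap C^1(I;W^s)$. Theorem 1 needs only the case $j=3$, $s=0$.

**Lemma 3.** *Suppose that $L_j$ and $L_{j+2}$ have no common eigenvalue. If $M=O_{s+1}(1)$ and $\partial_tM=O_s(1)$, then there is $X$ with the same two bounds such that*

$$
D_{j+2}(\varepsilon Xw)=Mw+\varepsilon XD_jw+O_s(\varepsilon\delta)\qquad\text{whenever } w=O_{s+1}(\delta).
$$

*Proof.* The linear map $\Phi(Y)=i(L_{j+2}Y-YL_j)$ on $\mathbb C^{n\times n}$ is invertible. Indeed, let $a$ and $b$ run through orthonormal eigenbases of $L_{j+2}$ and $L_j$, with eigenvalues $\alpha$ and $\beta$. The matrices $ab^*$ form a basis, and $\Phi(ab^*)=i(\alpha-\beta)ab^*$ with $\alpha\ne\beta$.

Put $X(t,x)=\Phi^{-1}(M(t,x))$. Since $\Phi^{-1}$ is a fixed linear map, $X$ has the regularity and bounds of $M$. The product rule gives

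$$
D_{j+2}(Xw)-XD_jw=\frac1\varepsilon Mw+\Big[(\partial_tX)w+A(\partial)(Xw)-XA(\partial)w\Big].
$$

The bracket is $O_s(\delta)$. Multiply by $\varepsilon$. ∎

## 3. Proof of Theorem 1

Since $\|u(0)\|_0\le2K$ and $\|U(0)\|_0\le K$, part (a) follows from Lemma 2(i) with $s=0$. We now assume (4) and prove (b).

**Step 1. The third harmonic is small.** By Lemma 2(ii), $U=O_2(1)$ and $U\in C(I;W^2)\cap C^1(I;W^1)$. At $t=0$, equation (2) reads

$$
\partial_tu_1(0)=-A(\partial)p-\frac i\varepsilon L_1p+\varepsilon F_1(0),\qquad\partial_tu_3(0)=\varepsilon F_3(0).
$$

Thus $\|\partial_tU(0)\|_1\le C$ by (3).

The system is autonomous, so $U(\cdot+h)$ solves the same equation as $U$. Lemma 2(iii) with $s=1$ and $r=0$ gives

$$
\|U(t+h)-U(t)\|_1\le C\|U(h)-U(0)\|_1\qquad(0\le t<t+h\le t_*/\varepsilon).
$$

Divide by $h$ and let $h\downarrow0$. Using continuity at the right endpoint of $I$, we obtain

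$$
\partial_tU=O_1(1).\tag{8}
$$

The equation for $u_3$ can be written as

$$
iL_3u_3=\varepsilon\big(\varepsilon F_3-\partial_tu_3-A(\partial)u_3\big).
$$

The expression in parentheses is $O_1(1)$, and $L_3$ is invertible. Hence

$$
u_3=O_1(\varepsilon).\tag{9}
$$

**Step 2. The residual has one large term.** Write $\operatorname{Res}(w)=D_0w-\varepsilon T(w)$. We have $T(\tilde u)=\sum_je_jF_j$, summed over odd $j$ with $|j|\le9$, and $F_{-j}=\overline{F_j}$. By (2), the harmonics $\pm1$ and $\pm3$ cancel in the residual:

$$
\operatorname{Res}(\tilde u)=-\varepsilon(e_5F_5+e_7F_7+e_9F_9)+\text{c.c.}
$$

A triple in $\{\pm1,\pm3\}^3$ with sum at least $5$ is either a permutation of $(3,1,1)$ or contains the entry $3$ at least twice. By (9), terms of the second kind contribute $O_0(\varepsilon^3)$ to the residual. The terms of $F_5$ of the first kind add up to $Mu_3$, where the matrix $M(t,x)$ is defined by

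$$
Mz=T(z,u_1,u_1)+T(u_1,z,u_1)+T(u_1,u_1,z)\qquad(z\in\mathbb C^n).
$$

Therefore

$$
\operatorname{Res}(\tilde u)=-\big(\varepsilon e_5Mu_3+\text{c.c.}\big)+O_0(\varepsilon^3).\tag{10}
$$

**Step 3. Remove that term.** Since $U=O_2(1)$ and (8) holds, we have $M=O_1(1)$ and $\partial_tM=O_0(1)$. Apply Lemma 3 with $j=3$, $s=0$ and $w=\varepsilon u_3$. Here $w=O_1(\varepsilon^2)$ and $D_3w=\varepsilon^2F_3=O_0(\varepsilon^2)$. So the function $v=\varepsilon^2Xu_3$ satisfies

$$
v(0)=0,\qquad v=O_0(\varepsilon^3),\qquad D_5v=\varepsilon Mu_3+O_0(\varepsilon^3).\tag{11}
$$

Set $u^\sharp=\tilde u+(e_5v+\text{c.c.})$. By (6), (10) and (11),

$$
\operatorname{Res}(u^\sharp)=\operatorname{Res}(\tilde u)+\big(e_5D_5v+\text{c.c.}\big)+\varepsilon\big(T(\tilde u)-T(u^\sharp)\big)=O_0(\varepsilon^3).\tag{12}
$$

**Step 4. Conclusion.** For each $\varepsilon$, the function $u^\sharp$ lies in $C(I;W^1)\cap C^1(I;W^0)$. It is therefore a mild solution of (1) with the extra source $r=\operatorname{Res}(u^\sharp)$. Both $u$ and $u^\sharp$ are $O_0(1)$, and $u^\sharp(0)=u(0)$. Lemma 2(iii) with $s=0$ gives

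$$
\|u(t)-u^\sharp(t)\|_0\le C\,\frac{t_*}{\varepsilon}\,\varepsilon^3=Ct_*\varepsilon^2\qquad(t\in I).
$$

Since $u^\sharp-\tilde u=O_0(\varepsilon^3)$, the theorem follows. ∎

*Remark.* The usual corrector would be $\varepsilon^2(iL_5)^{-1}Mu_3$. It does not suffice, because (8) bounds $\partial_tu_3$ only by $O(1)$, which gives only $O(\varepsilon^2)$ for the new residual. However, $\partial_tu_3=-\frac i\varepsilon L_3u_3+O_0(\varepsilon)$. The term $-YL_3$ in $\Phi$ accounts for this leading part exactly.

## 4. Supplements

Nothing in this section is needed for Theorem 1.

### The improved rates

The two rates below are due to Baumstark and Jahnke [2]. We claim only the short derivation, under the hypotheses stated here.

**Theorem 4.** *Suppose that $L_3$ is invertible and that $L_1$ and $L_3$ have no common eigenvalue. Assume (3), and let $I$ be an interval on which (4) holds for the systems in question.*

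*(a) Replace $u_{\pm3}$ by $0$ and keep only the equation for $u_1$ in (2). This is the slowly varying envelope approximation. Then $u-(e_1u_1+\mathrm{c.c.})=O_0(\varepsilon^2)$.*

*(b) Suppose also that $L_5$ is invertible, that $L_3$ and $L_5$ have no common eigenvalue, and that $\|p\|_3\le K$ and $\|L_1p\|_2\le K\varepsilon$. Then the full system (2) gives $u-\tilde u=O_0(\varepsilon^3)$.*

*Proof.* Let $s=0$ in (a) and $s=1$ in (b). The argument for (8), with Lemma 2(iii) applied in $W^{s+1}$, gives

$$
U=O_{s+2}(1),\qquad\partial_tU=O_{s+1}(1).
$$

Since $U\in C^1(I;W^{s+1})$, the equation also shows that $U\in C^2(I;W^s)$.

Write $\partial_0=\partial_t$ and $A_0=\mathrm{Id}$. With $M$ as in Step 2, we have $\partial_\nu T(u_1)=M\partial_\nu u_1$ for $0\le\nu\le d$. Hence

$$
D_3\big(\varepsilon^2(iL_3)^{-1}T(u_1)\big)=\varepsilon T(u_1)+\varepsilon^2\sum_{\nu=0}^dM_\nu\partial_\nu u_1,\qquad M_\nu=A_\nu(iL_3)^{-1}M .
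$$

Apply Lemma 3 with $j=1$ to $M_\nu$, and call the resulting matrix $X_\nu$. The function $w=\partial_\nu u_1$ is $O_{s+1}(1)$, and $D_1w=\varepsilon\partial_\nu F_1=O_s(\varepsilon)$. Thus

$$
y=\varepsilon^2(iL_3)^{-1}T(u_1)-\varepsilon^3\sum_{\nu=0}^dX_\nu\partial_\nu u_1
$$

satisfies

$$
y=O_s(\varepsilon^2),\qquad D_3y=\varepsilon T(u_1)+O_s(\varepsilon^3).\tag{13}
$$

(a) The residual of $e_1u_1+\text{c.c.}$ is $-\varepsilon e_3T(u_1)+\text{c.c.}$ By (6) and (13), the function $(e_1u_1+e_3y)+\text{c.c.}$ has residual $O_0(\varepsilon^3)$ and initial error $O(\varepsilon^2)$ in $W^0$. Lemma 2(iii) and $y=O_0(\varepsilon^2)$ give the claim.

(b) Every term of $F_3-T(u_1)$ contains a factor $u_{\pm3}$, so $\|F_3-T(u_1)\|_1\le C\|u_3\|_1$. Duhamel's formula for $u_3-y$ and (13) give

$$
\|u_3(t)\|_1\le C\varepsilon^2+C\varepsilon\int_0^t\|u_3(\tau)\|_1\,d\tau .
$$

By Gronwall's inequality, $u_3=O_1(\varepsilon^2)$. The remainder in (10) is now $O_0(\varepsilon^5)$. With $X$ as in Step 3, Lemma 3 gives

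$$
D_5(\varepsilon^2Xu_3)=\varepsilon Mu_3+\varepsilon^3XF_3+O_0(\varepsilon^4).
$$

Since $XF_3=O_1(1)$ and $\partial_t(XF_3)=O_0(1)$, the function

$$
v=\varepsilon^2Xu_3-\varepsilon^4(iL_5)^{-1}XF_3
$$

satisfies $v=O_0(\varepsilon^4)$ and $D_5v=\varepsilon Mu_3+O_0(\varepsilon^4)$. With this $v$, the identity in (12) gives $\operatorname{Res}(u^\sharp)=O_0(\varepsilon^4)$. The initial error is $O(\varepsilon^4)$, so Lemma 2(iii) gives the claim. ∎

### The non-resonance condition cannot be deleted

Take $d=1$, $A_1=0$ and $\kappa=\omega=1$. Identify $\mathbb R^8$ with $\mathbb C^4$ and consider

$$
\partial_tz+\frac i\varepsilon\operatorname{diag}(1,2,4,6)\,z=\varepsilon\,(0,\,0,\,z_1^2z_2,\,z_1^2z_3),\qquad z(0)=(g,\varepsilon g,0,0)\,e^{ix/\varepsilon},
$$

with $g(x)=e^{-x^2}$. In real coordinates this has the form (1).

The eigenvalues of $L_j$ are $-j\pm\mu$ for $\mu\in\{1,2,4,6\}$. So $L_3$ and $L_5$ are invertible but share the eigenvalue $1$. The first block of $p$ is $\frac g2(1,-i)$, which $L_1$ annihilates, and the second block has size $\varepsilon$. Thus (3) holds, although $L_1p\ne0$.

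The solution is

$$
z=\Big(g\,e^{i(x-t)/\varepsilon},\ \ \varepsilon g\,e^{i(x-2t)/\varepsilon},\ \ \varepsilon^2t\,g^3e^{i(3x-4t)/\varepsilon},\ \ \tfrac12\varepsilon^3t^2g^5e^{i(5x-6t)/\varepsilon}\Big).
$$

The source of $z_4$ is a pure fifth harmonic, which (2) discards. The approximation is therefore $(z_1,z_2,z_3,0)$. Its error at $x=0$, $t=t_*/\varepsilon$ equals $\frac12t_*^2\varepsilon$, which is not $O(\varepsilon^2)$.

## References

[1] J. Baumstark and T. Jahnke, Approximation of high-frequency wave propagation in dispersive media, *SIAM J. Math. Anal.* 55 (2023), 1214–1245.

[2] J. Baumstark and T. Jahnke, Improved error bounds for approximations of high-frequency wave propagation in nonlinear dispersive media, *Asymptotic Analysis* (2025), doi:10.1177/09217134251356897.

[3] J. Baumstark, T. Jahnke and C. Lubich, Polarized high-frequency wave propagation beyond the nonlinear Schrödinger approximation, *SIAM J. Math. Anal.* 56 (2024), 454–473.

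[4] M. Colin and D. Lannes, Short pulses approximations in dispersive media, *SIAM J. Math. Anal.* 41 (2009), 708–732.

[5] T. Jahnke and J. Mödl, Analytical and numerical approximations to highly oscillatory solutions of nonlinear Friedrichs systems, CRC 1173 Preprint 2024/22, Karlsruhe Institute of Technology.

[6] P. Kirrmann, G. Schneider and A. Mielke, The validity of modulation equations for extended systems with cubic nonlinearities, *Proc. Roy. Soc. Edinburgh Sect. A* 122 (1992), 85–91.

[7] S. Klainerman and A. Majda, Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids, *Comm. Pure Appl. Math.* 34 (1981), 481–524.

[8] H.-O. Kreiss, Problems with different time scales for partial differential equations, *Comm. Pure Appl. Math.* 33 (1980), 399–439.

[9] A. Logioti, X. Meng and G. Schneider, Some remarks about an effective description of high-frequency wave-packet propagation, arXiv:2501.18762 (2025).

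[10] J. Shatah, Normal forms and quadratic nonlinear Klein–Gordon equations, *Comm. Pure Appl. Math.* 38 (1985), 685–696.
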